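\documentclass[12pt]{article}
\usepackage[a4paper, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator*{\av}{av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Reconstruction of convex bodies from\\ random boundary polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choose $n$ independent random points on the boundary of a smooth convex body $K\subset\R^d$. To first order, the face numbers of their convex hull do not depend on $K$. We show that for $d\ge4$ the combinatorial structure of a single sample nevertheless determines $K$. There is an integer $k$, depending only on $d$, such that the combinatorial types of the polytopes obtained by deleting at most $k$ points determine, as $n\to\infty$, the body and the sampling distribution up to a projective transformation. This ambiguity is unavoidable. The main tool is a polynomial identity between volumes of circumscribed balls, whose defect on $\bd K$ measures the Fubini--Pick cubic form and can be estimated without bias by counting points in caps.
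\\

\noindent{\bf Keywords}. random polytope, combinatorial type, $k$-facet, reconstruction, Fubini--Pick form, first passage percolation\\
{\bf MSC 2020}. Primary: 52A22; Secondary: 60D05, 53A20.
\end{abstract}

\section{Introduction and main results}

Let $K$ be a convex body in $\R^d$ with $C^\infty$ boundary and everywhere positive Gaussian curvature. Let $\mu$ be a probability measure on $\bd K$ with a positive $C^\infty$ density, for instance the normalized surface area. We call $(K,\mu)$ a \emph{smooth pair}. Choose independent points $X_1,\dots,X_n$ according to $\mu$ and let $P_n$ be their convex hull. We ask how much the combinatorial structure of this random polytope reveals about $K$.

The known limit theorems suggest that it reveals little. For uniform points in the \emph{interior} of $K$, the leading term of the expected number of faces depends on $K$ through one number, the affine surface area of $K$ after normalizing its volume, see B\'ar\'any \cite{Bar} and Reitzner \cite{Re}. For uniform points on the boundary even this dependence disappears. Stemeseder \cite{Ste} proved that
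\[
\E f_j(P_n)=c_{d,j}\,n\,(1+o(1))
\]
with a constant independent of $K$. Reitzner and Sonnleitner \cite{RS} showed that, for $d\ge4$ and $j\ge1$, the variance is of order $n$ and the fluctuations are Gaussian. For the hyperbolic volume of polytopes inscribed in a sphere, Abrosimov and Ogarko \cite{AO} found that the sampling density affects neither the leading term of the mean nor that of the variance. The reason for this universality is that, near each vertex, $P_n$ looks like the Poisson--Delaunay triangulation of $\R^{d-1}$.

There are reconstruction theorems for other combinatorial data. Goaoc, Hubard, de Joannis de Verclos, Sereni and Volec \cite{GHJSV} proved that, under suitable assumptions, a planar measure is determined up to projective maps by the distribution of the order types of its samples. An order type records the orientations of \emph{all} simplices spanned by a sample. For neighbourhood graphs, one can recover an intrinsic metric, see Alamgir and von Luxburg \cite{AvL} and Huang, Jiradilok and Mossel \cite{HJM}. Dubin, Gorski and Michelen \cite{DGM} recently achieved this for random geometric graphs of bounded average degree. The graph distance on $P_n$ also converges to a Riemannian metric, but this metric does not determine $K$, see Remark~\ref{rem:metric}.

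\medskip
In this paper we recover $K$ itself, from data of bounded depth. For $k\ge0$, the \emph{$k$-type} of the sample is the list of all pairs $(\sigma,B)$ of subsets of $\{1,\dots,n\}$ such that $|\sigma|=d$, $|B|\le k$, and $B$ indexes the sample points on one open side of the hyperplane spanned by $X_i$, $i\in\sigma$. This is the list of the $(\le k)$-facets. Equivalently, it records the facets of all polytopes obtained by deleting at most $k$ vertices of $P_n$. The $0$-type is the combinatorial type of $P_n$. Since the sample is exchangeable, the labels carry no information.

Two smooth pairs are \emph{projectively equivalent} if a projective map defined on $K$ takes $K$ onto $K'$ and $\mu$ to $\mu'$. Such a map preserves $k$-types. Our main result says that this is the only ambiguity.

\begin{theorem}\label{thm:main}
Let $d\ge4$. There is an integer $k=k(d)$ such that any two smooth pairs $(K,\mu)$ and $(K',\mu')$ in $\R^d$ satisfy one of the following alternatives.
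\begin{enumerate}
\item[(i)] They are projectively equivalent, and the $k$-types of their samples have the same distribution for every $n$.
\item[(ii)] The total variation distance between these distributions tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

We prove this by estimating a complete invariant. Let $g$ be the Riemannian metric on $\bd K$ which is conformal to the second fundamental form and has volume measure $\mu$. Let $\rho$ be its distance, $\rho_a=\rho(a,\cdot)$, and let $A$ be the Fubini--Pick cubic form, defined in Section~\ref{sec:proj}. We abbreviate $A(z,z,z)$ to $A(z)$ and put
\[
\Theta_r(a,b)=\int_{\bd K}\big(r-\rho(b,x)\big)_+\,A_x\big(\nabla\rho_a(x)\big)\,\mu(\dd x),\qquad a,b\in\bd K,\ r>0 .
\]
Denote by $I(K,\mu)$ the distribution of the countable array
\begin{equation}\label{eq:array}
\big(\rho(a_i,a_j),\ \Theta_r(a_i,a_j)\big)_{i\ne j,\ r\in\mathbb Q_{>0}},
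\end{equation}
where $a_1,a_2,\dots$ are independent with distribution $\mu$. Encoding a space by such an array is an idea of Gromov \cite[Chapter $3\frac12$]{Gro}.

\begin{theorem}\label{thm:rec}
Let $d\ge4$. There are $k=k(d)$ and randomized functions $\Phi_n$ of the $k$-type of $X_1,\dots,X_n$ such that, for every smooth pair $(K,\mu)$,
\[
\Phi_n\to I(K,\mu)\qquad\text{in probability,}
\]
with respect to weak convergence. The functions $\Phi_n$ do not depend on $(K,\mu)$. Moreover, $I(K,\mu)=I(K',\mu')$ if and only if the two pairs are projectively equivalent.
\end{theorem}

\begin{remark}\label{rem:metric}
If $K$ is a body of revolution, its second fundamental form is conformal to a round metric. For a suitable $\mu$ it therefore gives the same Riemannian manifold as the uniform distribution on the sphere. The difference between the two pairs lies in $A$, which affects a given facet only with probability of order $n^{-1/(d-1)}$.
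\end{remark}

\begin{remark}
Summed over the sample, this effect has order $n^{1-1/(d-1)}$. It exceeds the fluctuations, of order $n^{1/2}$, exactly when $d\ge4$. For $d=2$ the distribution of the $k$-type is the same for all pairs. We do not settle the borderline case $d=3$. Our value of $k(d)$ is not explicit, and we leave open whether $k=0$ suffices.
\end{remark}

The difficulty is that the directions needed to measure a tensor are known only up to errors much larger than the signal. We therefore use a statistic whose mean vanishes for \emph{every} Euclidean configuration. It then cannot be biased by the way in which configurations are selected and oriented.

\bigskip
Section~\ref{sec:prelim} collects facts on hypersurfaces and caps. In Section~\ref{sec:main} we derive both theorems from an estimation result, Proposition~\ref{pro:main}. Section~\ref{sec:identity} contains the polynomial identity and Section~\ref{sec:graph} the analysis of graph distances. They are combined in Section~\ref{sec:est} to prove Proposition~\ref{pro:main}.

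\section{Background material}\label{sec:prelim}

Throughout, $m=d-1\ge3$ and $M=\bd K$. The positive constants $c,C,c_1,\dots$ may depend on $(K,\mu)$, and $c,C$ may change from line to line. For the Mecke formula and other facts on Poisson processes we refer to \cite{LP}.

\subsection{Projective geometry of hypersurfaces}\label{sec:proj}

The material in this subsection goes back to Fubini, see \cite{Sas}. We include proofs in the normalization that we need.

Consider a lift $\bx(p)=\alpha(p)(1,p)\in\R^{d+1}$ of $M$, with $\alpha>0$. Indices on $\bx$ denote covariant derivatives in a $g$-orthonormal frame, and repeated indices are summed. Put $\bn=\bx_{ii}/m$. Modulo $\bx,\bx_1,\dots,\bx_m$, the Hessian $\bx_{ij}$ is a non-zero multiple of the second fundamental form, hence of $\delta_{ij}$. So $(\bx,\bx_1,\dots,\bx_m,\bn)$ is a basis. Its determinant is $\alpha^{m+2}$ times a function independent of $\alpha$, and we choose $\alpha$ so that it has absolute value one. Then
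\begin{equation}\label{eq:structure}
\bx_{ij}=A_{ijk}\bx_k+P_{ij}\bx+\delta_{ij}\bn,\qquad
\bn_i=S_{ik}\bx_k+q_i\bx+\omega_i\bn,
\end{equation}
with $A_{iik}=0$ and $P_{ii}=0$. Differentiating the determinant gives $A_{ikk}+\omega_i=0$. The $\bn$-component of the Ricci identity for $\bx_{ijl}-\bx_{lji}$ is
\[
A_{ijl}-A_{lji}+\delta_{ij}\omega_l-\delta_{lj}\omega_i=0 .
\]
Contracting $i$ with $j$ gives $\omega=0$. Thus $A$ is totally symmetric and trace-free. This is the \emph{Fubini--Pick form}. We identify it with the harmonic cubic polynomial $A(z)$.

\begin{lemma}[Fubini]\label{lem:fubini}
If an isometry $(M,g)\to(M',g')$ carries $A$ to $A'$, then $(K,\mu)$ and $(K',\mu')$ are projectively equivalent.
\end{lemma}
\begin{proof}
Identify $M'$ with $M$, and put $p=P-P'$ and $s=S-S'$. Subtracting the $\bx_k$-components of the two Ricci identities gives
\[
p_{ij}\delta_{lk}-p_{lj}\delta_{ik}+\delta_{ij}s_{lk}-\delta_{lj}s_{ik}=0 .
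\]
Contracting $i$ with $j$ yields $p=(m-1)s$, so $s$ is trace-free. Contracting $l$ with $k$ then yields $s=(m-1)p$. Since $m\ge3$, we get $p=s=0$. The $\bx$-components now give $(m-1)(q-q')=0$. So both frames solve the same linear system \eqref{eq:structure}, and the linear map taking one frame to the other is constant on $M$. It takes the cone over $K$ onto the cone over $K'$. The induced projective map restricts to the given isometry, which preserves volume.
\end{proof}

Fix $x\in M$ and identify $T_xM$ with $\R^m$. Let $\Psi_\e(z)$ be the coordinate vector of $\bx(\exp_x(\e z))$ in the basis $(\bx,\e\bx_1,\dots,\e\bx_m,\e^2\bn)$ at $x$. Taylor's formula and \eqref{eq:structure} give, for $\e|z|\le1$,
\begin{equation}\label{eq:chart}
\Psi_\e(z)=\Big(1,\,z,\,\tfrac12|z|^2\Big)+\e\Big(0,\,\tfrac12A_x(z,z,\cdot),\,\tfrac16A_x(z)\Big)+O\big(\e^2(1+|z|)^4\big).
\end{equation}
In these coordinates $\e^{-m}\mu$ has density $1+O(\e^2|z|^2)$.

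\subsection{Caps and Poisson samples}\label{sec:caps}

A \emph{cap} is the intersection of $M$ with an open half-space. Its \emph{rim} is the intersection of $M$ with the bounding hyperplane. Caps and rims are connected, and in the above chart a cap is the set where a linear function of $\Psi_\e$ is positive.

\begin{lemma}\label{lem:cap}
If $x$ is on the rim of a cap of diameter at least $r$, then the cap contains a ball of radius $c_1r$ whose centre has distance at most $r$ from $x$.
\end{lemma}
\begin{proof}
Take $x$ as the origin and write points as $p=(z,h)$, where $h$ is the coordinate along the inner normal. By Blaschke's rolling theorem \cite{Sch},
\begin{equation}\label{eq:rolling}
c|p|^2\le h\le C|p|^2,\qquad p\in M .
\end{equation}
Write the half-space as $\{\langle u,z\rangle>u_0h\}$. If $u_0>0$, all points of the cap satisfy $|u|\ge cu_0|p|$. So in every case $u_0\le C|u|/r$. Let $e=u/|u|$, or any unit vector if $u=0$. For a small constant $\delta$, the upper bound in \eqref{eq:rolling} shows that the cap contains the points of $M$ near $x$ with $|z-\delta re|<\delta r/2$.
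\end{proof}

Let $\eta$ be a Poisson process on $M$ with intensity measure $\lambda\mu$, where $\lambda\to\infty$, and put
\[
\e=\lambda^{-1/m},\qquad L=\log\lambda .
\]
From now on lengths are measured in microscopic units. We write $|x-y|=\rho(x,y)/\e$, use this distance for balls $B(x,r)$ and for diameters, and abbreviate $\exp_x(\e z)$ to $x+z$. The \emph{volume} of a cap is its $\lambda\mu$-measure.

Fix an integer $k_0$, to be chosen in Lemma~\ref{lem:calib}. A set of $d$ points of $\eta$ is \emph{shallow} if its hyperplane cuts off a cap containing at most $k_0$ points of $\eta$. This cap is unique unless $\eta$ has at most $2k_0+d$ points. On that exponentially unlikely event we set all statistics below to zero.

In the \emph{flat model}, $M$ is replaced by $\R^m$ and $\eta$ by a Poisson process $\eta_0$ of unit intensity. Hyperplanes are replaced by spheres, and facets by Delaunay simplices. Lemma~\ref{lem:cap} holds for both sides of a sphere.

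Let $R(x)$ be the supremum of the diameters of caps with $x$ on the rim and at most $k_0$ points of $\eta$. By Lemma~\ref{lem:cap}, a cap of diameter at least $r$ with $x$ on its rim contains one of boundedly many fixed balls of radius $c_1r/2$. As in \cite[Theorem 4.1]{RS}, it follows that
\begin{equation}\label{eq:tail}
\P(R(x)>r)\le Ce^{-cr^m}.
\end{equation}
Let $\cE$ be the event that every ball of radius $c_1L$ contains more than $k_0$ points of $\eta$, and every ball of radius $10L$ at most $L^{m+1}$. A union bound over a net gives $\P(\cE)\to1$. On $\cE$, all shallow sets have caps of diameter less than $L$.

\begin{lemma}\label{lem:couple}
For $x\in M$, the processes $\eta$ and $\eta_0$ can be coupled so that the following holds with probability $1-o(1)$, uniformly in $x$. The map $z\mapsto x+z$ identifies them within distance $L^2$ of $0$ and $x$. It also identifies their facets, and their shallow sets, having a vertex within distance $L^2/2$. The same is true if $x$ is added to $\eta$ and $0$ to $\eta_0$.
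\end{lemma}
\begin{proof}
The two intensity measures on $B(0,L^2)$ differ by $O(\e^2L^C)$ in total variation, which gives the first statement. For $d+1$ points in this ball, \eqref{eq:chart} shows that $\det(\Psi_\e(z_i))$ differs by $O(\e L^C)$ from the non-zero polynomial $\det(\Psi_0(z_i))$. The expected number of tuples for which the latter is $O(\e L^C)$ is at most $C\e^cL^C$. So, with probability $1-o(1)$, any $d$ of the points split the other points of the ball in the same way in both models.

Assume also $\cE$ and its flat analogue in $B(0,L^2)$. Consider $d$ points, one of them in $B(0,L^2/2)$. By Lemma~\ref{lem:cap}, in either model, a side containing at most $k_0$ points of $B(0,L^2)$ has diameter less than $L$. It therefore contains no further points.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Both theorems follow from the next proposition.

\begin{proposition}\label{pro:main}
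There are $k=k(d)$ and randomized functions $\hat\rho$ and $\hat\Theta_r$ of the $k$-type of $X_1,\dots,X_n$, not depending on $(K,\mu)$, such that for every smooth pair and every $r>0$, in probability,
\[
\hat\rho-\rho(X_{n-1},X_n)\to0,\qquad \hat\Theta_r-\Theta_r(X_{n-1},X_n)\to0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rec}]
After permuting labels, the proposition applies to any two sample points. Choose $J=\lfloor\sqrt n\rfloor$ disjoint blocks of $J$ indices. For each block, estimate the entries of \eqref{eq:array} with $i,j\le J$ and set the others to zero. Let $\Phi_n$ be the empirical distribution of these $J$ arrays. For a fixed entry, the expected proportion of blocks in which the error exceeds a fixed $\delta>0$ tends to zero. The true values are independent and identically distributed across blocks. Hence $\Phi_n\to I(K,\mu)$ in probability.

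Projectively equivalent pairs give $k$-types with the same distribution, and hence the same limit $I$. Conversely, let $I(K,\mu)=I(K',\mu')$. The function $\Theta_r$ is continuous, since $\nabla\rho_{a'}(x)\to\nabla\rho_a(x)$ as $a'\to a$ for almost every $x$. So the array \eqref{eq:array} is a continuous function of the sequence $(a_i)$, and almost every sequence is dense. For each of the two pairs choose a compact set of dense sequences with probability greater than $1/2$. The two sets of arrays they produce must intersect. This gives dense sequences $(a_i)$ in $M$ and $(a_i')$ in $M'$ with the same array.

The map $a_i\mapsto a_i'$ extends to an isometry, which is smooth by the Myers--Steenrod theorem and preserves every $\Theta_r$. If $a\ne b$ are close, then
\[
\lim_{r\to0}\frac{\Theta_r(a,b)}{\int(r-\rho_b)_+\,\dd\mu}=A_b\big(\nabla\rho_a(b)\big),
\]
and every unit vector at $b$ is of the form $\nabla\rho_a(b)$. So the isometry carries $A$ to $A'$, and Lemma~\ref{lem:fubini} completes the proof of Theorem~\ref{thm:rec}.

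If two pairs are not equivalent, $\Phi_n$ has two different limits. This gives tests with error probabilities tending to zero, and proves Theorem~\ref{thm:main}.
\end{proof}

It remains to prove Proposition~\ref{pro:main}.

\section{A polynomial identity for circumscribed balls}\label{sec:identity}

Let $\sigma=\{z_0,\dots,z_m\}\subset\R^m$ be affinely independent. Denote by $o$, $R$ and $v_\sigma=\kappa_mR^m$ the centre, radius and volume of its circumscribed ball, and by $\beta_0,\dots,\beta_m$ the barycentric coordinates of $o$. Differentiate $|z_i-o|^2=R^2$, multiply by $\beta_i$ and sum. This shows that moving the points with velocities $\xi(z_i)$ changes $v_\sigma$ at the rate
\begin{equation}\label{eq:dv}
\dd v_\sigma(\xi)=m\kappa_mR^{m-2}\sum_i\beta_i\langle z_i-o,\xi(z_i)\rangle .
\end{equation}
For a harmonic cubic $A$, put
\begin{equation}\label{eq:deltav}
\delta_Av_\sigma=\tfrac16\,m\kappa_mR^{m-2}\sum_i\beta_iA(z_i-o).
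\end{equation}

\begin{lemma}\label{lem:variation}
The small cap of $M$ cut off by the points $x+z_i$ has volume $v_\sigma+\e\,\delta_{A_x}v_\sigma+O(\e^2)$, locally uniformly in affinely independent $\sigma$.
\end{lemma}
\begin{proof}
The polynomial $\frac12A(z,z,o)-\frac16A(z)+\frac16A(z-o)$ is affine in $z$. Hence, by \eqref{eq:chart}, the cap is the set where
\[
\tfrac12\big(R^2-|z-o|^2\big)+\e\big(l(z)-\tfrac16A(z-o)\big)+O(\e^2)>0 ,
\]
and $l$ is the affine function with $l(z_i)=\frac16A(z_i-o)$. The first variation of the volume is $R^{-1}$ times the integral of $l(z)-\frac16A(z-o)$ over the sphere. As $A$ is odd, this equals $m\kappa_mR^{m-2}l(o)$.
\end{proof}

Let $\cS$ be a family of $d$-element subsets of $\{1,\dots,q\}$. Call $Y=(y_1,\dots,y_q)\in(\R^m)^q$ \emph{non-degenerate} if each $\sigma\in\cS$ indexes affinely independent points. In this case put $v(Y)=(v_\sigma)_{\sigma\in\cS}$.

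\begin{proposition}\label{pro:identity}
There are $q$, a family $\cS$ in which any two indices lie in a common set, and a homogeneous polynomial $f$ on $\R^{\cS}$ such that $f(v(Y))=0$ for all non-degenerate $Y$, while
\[
F_A(Y):=\sum_{\sigma\in\cS}\frac{\bd f}{\bd v_\sigma}(v(Y))\,\delta_Av_\sigma
\]
is non-zero for some $Y$ and some harmonic cubic $A$.
\end{proposition}
\begin{proof}
Choose a set $Z$ of $2m+1$ points in general position which contains the vertices of a regular simplex, and in which any two points differ in every coordinate. Let $Y^*$ be the product of the $m$ coordinate projections of $Z$. Let $\cS$ consist of all its affinely independent $d$-element subsets.

We claim that a velocity field $\xi$ on $Y^*$ with $\dd v(\xi)=\delta_Av$, for some harmonic cubic $A$, is an infinitesimal isometry. Suppose that $y,y'\in Y^*$ differ in every coordinate. Changing one coordinate at a time leads from $y$ to $y'$ through the vertices of a simplex in $\cS$, whose circumcentre is $(y+y')/2$. For this simplex \eqref{eq:deltav} vanishes, so \eqref{eq:dv} gives
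\[
\langle y-y',\xi(y)-\xi(y')\rangle=0 .
\]
This applies to all pairs in $Z$. After subtracting an infinitesimal isometry we may therefore assume $\xi=0$ on $Z$. Any $y\in Y^*$ differs in every coordinate from at least $m+1$ points of $Z$. These are affinely independent, so $\xi(y)=0$. This proves the claim.

Taking $A=0$ shows that the kernel of $\dd v$ at $Y^*$ consists of the infinitesimal isometries. So $\dd v$ has its largest possible rank $j$ at $Y^*$, and has rank $j$ nearby. Next, let $w_0,\dots,w_m$ be the unit vectors from the centre of the regular simplex towards its vertices, and put $A(z)=\sum_i\langle w_i,z\rangle^3$. This cubic is harmonic since $\sum_iw_i=0$, and $A(w_i)=1-m^{-2}$. Thus $\delta_Av\ne0$. By the claim, $\delta_Av$ is not in the image of $\dd v$ at $Y^*$.

The squares $v_\sigma^2$ are rational functions of $Y$. We can choose $j+1$ of them, $u=(u_0,\dots,u_j)$, such that near $Y^*$ the differentials of $u_1,\dots,u_j$ are independent and $\delta_Au$ is not in the $j$-dimensional image of $\dd u$. Since $\dd u$ has rank $j$ on an open set, $u_0,\dots,u_j$ are algebraically dependent. Let $Q$ be a non-zero polynomial of least degree with $Q(u)\equiv0$. As $u_1,\dots,u_j$ are algebraically independent, $\bd_0Q$ is a non-zero polynomial. By minimality, $\bd_0Q(u(Y))\ne0$ for some $Y$ near $Y^*$. At this $Y$ the kernel of $\dd Q$ equals the image of $\dd u$, whence $\dd Q(\delta_Au)\ne0$.

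Dilating $Y$ shows that every homogeneous component of $Q$ vanishes on $u$. One of them has non-zero derivative along $\delta_Au$, and we take it as $f$.
\end{proof}

We fix $q$, $\cS$ and $f$, and denote the degree of $f$ by $\ell$. They depend only on $d$. The function $F_A(Y)$ is linear in $A$, invariant under translations of $Y$, invariant under applying an orthogonal map to both $Y$ and $A$, and homogeneous of degree $m\ell+1$ in $Y$.

For $y\in\eta$, let $\cY(y)$ be the set of tuples $Y$ of $q$ distinct points of $\eta$ such that $y_1=y$ and every $\sigma\in\cS$ indexes a shallow set. Let $V(Y)\in\R^{\cS}$ be the vector of volumes of their caps. By Lemma~\ref{lem:variation} and Proposition~\ref{pro:identity}, for $Y=x+Y^0$,
\begin{equation}\label{eq:defect}
\e^{-1}f(V(Y))\to F_{A_x}(Y^0),
\end{equation}
locally uniformly in non-degenerate $Y^0$. The next lemma controls nearly degenerate tuples. We write $\E^y$ for expectation after adding $y$ to the process.

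\begin{lemma}\label{lem:ui}
Put $\zeta(y)=\e^{-1}\sum_{Y\in\cY(y)}|f(V(Y))|$. Then $\E^y\zeta(y)^{9/8}\le C$, uniformly in $y$ and large $\lambda$. In the flat model,
\begin{equation}\label{eq:flatint}
\int_{y_1=0}|F_A(Y)|\exp\big(-\tfrac12\max_\sigma v_\sigma\big)\,\dd Y<\infty .
\end{equation}
\end{lemma}
\begin{proof}
First consider tuples with $y_1=y$ whose caps all lie in $B(y,2)$, in coordinates centred at $y$. Describe such a cap by a linear function of $\Psi_\e$ with coefficient vector of norm one. The last coefficient is at most $-c$ for small $\e$. Otherwise, as $\e\to0$, we would obtain a non-zero convex quadratic which is non-positive for $2\le|z|\le3$ and vanishes at a point with $|z|\le2$, and this is impossible. After rescaling the coefficients, the cap is therefore given by
\[
h(z)+O(\e)>0,\qquad h(z)=\alpha+\langle b,z\rangle-\tfrac12|z|^2,\quad |\alpha|,|b|\le C .
\]
The volume $\kappa_m(2\alpha+|b|^2)_+^{m/2}$ of $\{h>0\}$ is locally Lipschitz in $(\alpha,b)$, so it differs from the volume of the cap by $O(\e)$.

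Let $z_0,\dots,z_m$ be the points spanning the cap and $\Delta_\sigma=|\det(z_i-z_0)|$. Since $h(z_i)=O(\e)$, the equation of their Euclidean circumsphere has coefficients within $O(\e/\Delta_\sigma)$ of those of $h$. Use $f(v(Y))=0$ if all $\Delta_\sigma\ge\e$, and the boundedness of $f(V(Y))$ otherwise. This gives
\begin{equation}\label{eq:fbound}
\e^{-1}|f(V(Y))|\le C\sum_\sigma(\e+\Delta_\sigma)^{-1}.
\end{equation}

For $\e\le t\le1$, we claim that the tuples with $\Delta_\sigma\le t$ have measure at most $Ct^{3/2}$. Fix $z_1,\dots,z_m$, where $z_1=0$ if $1\in\sigma$. Let $H$ be their affine hull and $\Delta'$ the $(m-1)$-volume of their convex hull. Then $z_0$ is within $Ct/\Delta'$ of $H$. Let $h'$ be the quadratic on $H$ with leading term $-|z|^2/2$ that vanishes at $z_1,\dots,z_m$. The affine function $h-h'$ on $H$ is $O(t/\Delta')$ on bounded sets. So the projection of $z_0$ to $H$ satisfies $|h'|\le Ct/\Delta'$. This set meets each $2$-plane in $H$ in an annulus or disc of area at most $Ct/\Delta'$. Thus $z_0$ lies in a set of measure at most
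\[
C\min(1,t/\Delta')^2\le C(t/\Delta')^{3/2}.
\]
Up to a constant, $\Delta'$ is the product of the distances of $z_i$ from the affine hull of $z_1,\dots,z_{i-1}$, for $2\le i\le m$. These flats have codimension at least two, so $(\Delta')^{-3/2}$ is integrable. The claim follows.

By \eqref{eq:fbound} and the claim, the integral of $|f(V(Y))/\e|^{5/4}$ over these tuples is bounded. Now consider tuples whose largest cap has diameter in $(j-1,j]$. All their caps lie in $B(y,2j)$, and the corresponding integral is at most $Cj^C$. For $j\le\e^{-1/2}$ this follows by applying the above with $\e j$ in place of $\e$. For larger $j$ it follows from $|f(V(Y))|/\e\le Cj^{m\ell+2}$. By Lemma~\ref{lem:cap}, the largest cap contains at most $k_0$ points with probability at most $Ce^{-cj^m}$. The Mecke formula gives
\[
\E^y\sum_{Y\in\cY(y)}|f(V(Y))/\e|^{5/4}\le C .
\]
All tuples in $\cY(y)$ lie in $B(y,R(y))$, so $|\cY(y)|$ has bounded moments by \eqref{eq:tail}. By H\"older's and Young's inequalities, $\zeta(y)^{9/8}$ is at most $|\cY(y)|^{9/4}$ plus the last sum. This proves the first assertion.

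In the flat model, \eqref{eq:deltav} gives $|F_A(Y)|\le Cj^C\sum_\sigma\Delta_\sigma^{-1}$ if all balls have diameter at most $j$. The claim, with $\e=0$, and summation over $j$ yield \eqref{eq:flatint}.
\end{proof}

\section{Graph distances}\label{sec:graph}

For points of $\eta$, let $\gamma(x,y)$ be their distance in the edge graph of the convex hull of $\eta$. Extend $\gamma$ to all of $M$ by replacing each point by a nearest point of $\eta$. In the flat model use the Delaunay graph. The arguments up to Lemma~\ref{lem:shape} are standard in first passage percolation \cite{Kes}. The passage from flat patches to the manifold is in the spirit of \cite{DGM}.

For $x,y\in\eta$, move a point $x'$ along a shortest geodesic from $x$ to $y$. The faces of the hull on which the outer normal of $K$ at $x'$ is maximized form a connected complex containing $x$ and $y$. By \eqref{eq:rolling}, their vertices are within $C|x-x'|$ of $x'$. Hence
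\begin{equation}\label{eq:count}
\gamma(x,y)\le\eta\big(B(x,C|x-y|)\big).
\end{equation}
In the flat model, the Voronoi cells meeting the segment $[x,y]$ give the same bound. So the supremum of $\gamma$ over a unit ball has bounded moments of all orders. By the triangle inequality, $\|\gamma(x,y)\|_{L^{2m}}\le C(1+|x-y|)$. In a ball of radius $s$, the largest distance between neighbouring points of a net of mesh $2^j$ thus has $L^{2m}$-norm at most $C2^j(s/2^j)^{1/2}$. Chaining gives, for $1/s\le\delta\le1$,
\begin{equation}\label{eq:chain}
\big\|\sup\{\gamma(y,y'):\ y,y'\in B(x,s),\ |y-y'|\le\delta s\}\big\|_{L^{2m}}\le Cs\sqrt\delta .
\end{equation}

\begin{remark}\label{rem:insert}
Insert a point $y$ at a prescribed position. Every destroyed edge joins two neighbours of $y$, and the link of $y$ is connected in the old graph. So all distances between old vertices change by at most the degree of $y$. By \eqref{eq:tail} and \eqref{eq:count}, this degree and the graph distance from $y$ to its nearest old vertex are bounded in probability, uniformly in $y$. We use this whenever the Mecke formula adds points.
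\end{remark}

In the flat model, Kingman's subadditive ergodic theorem and isotropy give a constant $\tau=\tau(d)$ with $\gamma(0,z)/|z|\to\tau$ in $L^1$ as $|z|\to\infty$.

\begin{lemma}\label{lem:shape}
We have $\tau>0$. Put $T=\gamma/\tau$ and
\[
\Xi_s(x)=\sup_{|z|,|z'|\le s}\big|T(x+z,x+z')-|z-z'|\big| .
\]
\begin{enumerate}
\item[(a)] In the flat model, $\E\,\Xi_s(0)=o(s)$ as $s\to\infty$.
\item[(b)] On $M$, $\E\,\Xi_s(x)=o(s)$ uniformly in $x$, if $s\to\infty$ and $s\le L^{3/2}$.
\item[(c)] For $x,y\in M$ we have $\e T(x,y)\to\rho(x,y)$ in $L^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with a construction in either model. Fix $\delta\in(0,1)$, a large $s$ and a maximal $s$-separated net. Call a net point $p$ \emph{filled} if every ball of radius $c_1\delta s$ centred in $B(p,9s)$ contains a point of the process. Then every empty cap whose rim meets $B(p,8s)$ has diameter less than $\delta s$. In particular, the edges meeting $B(p,8s)$ are determined by the points in $B(p,10s)$.

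Given a path from $x$ to $y$, replace each edge by a curve in the rim of the empty cap of a facet containing it. On the resulting curve put $x_0=x$. As long as $|x_i-y|>4s$, let $x_{i+1}$ be the last point at distance $4s$ from $x_i$. There are $J\ge|x-y|/(4s)-1$ steps, and the $x_i$ are pairwise at least $4s$ apart. Net points $p_i$ within $s$ of $x_i$ are therefore distinct, and consecutive ones are within $6s$ of each other. If $p_i$ is filled, the piece of the curve from $x_i$ to its first exit from $B(x_i,4s)$ contains a subpath in $B(p_i,8s)$ whose ends are at least $(4-2\delta)s$ apart. These subpaths do not overlap.

For given $p_0$ there are at most $C^J$ such sequences of net points. Consider any property of net points $p$ that depends only on the points in $B(p,10s)$ and fails with probability at most $\pi$. Along a given sequence it fails at least $\delta J$ times with probability at most $2^J\pi^{c\delta J}$. So, if $\pi$ is small enough in terms of $\delta$, then
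\begin{equation}\label{eq:peierls}
\P\big(\text{some sequence from $p_0$ of length $J\ge J_0$ has at least $\delta J$ failures}\big)\le2^{1-J_0}.
\end{equation}

Apply this in the flat model to the property of being filled, with $s$ large. Each filled step contains an edge, so $\tau>0$. Now (a) follows from convergence on a finite net and \eqref{eq:chain}.

For (b), use Lemma~\ref{lem:couple}. With probability $1-o(1)$, the edges near $x$ have length less than $L$. By (a), a path from $B(x,2s)$ which leaves $B(x,L^2/4)$ is then longer than all flat graph distances within $B(0,2s)$. So graph distances between points of the process in $B(x,2s)$ agree with the flat ones. Every point of $B(x,s)$ is within $o(s)$ of the process. Thus $\Xi_s(x)/s\to0$ in probability, and \eqref{eq:chain} gives uniform integrability.

For (c), divide a geodesic into pieces of length about $L$. By (b), $\limsup\e\,\E T(x,y)\le\rho(x,y)$. For the lower bound, call $p$ \emph{good} if it is filled and every path in $B(p,8s)$ with ends $x',y'$ has at least $\tau(|x'-y'|-\delta s)$ edges. By (a) and Lemma~\ref{lem:couple}, the probability of being good is as close to one as we wish, if $s$ is fixed large and then $\lambda$ is large. Each good step contains at least $\tau(4-3\delta)s$ edges. So \eqref{eq:peierls} gives $\e T(x,y)\ge(1-\delta)^2\rho(x,y)-o(1)$ with probability $1-o(1)$. As $\delta$ is arbitrary and $T\ge0$, (c) follows.
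\end{proof}

For $y\in\eta$ let
\[
U(y)=\{u\in\eta:\ T(y,u)\le L\},
\]
and likewise in the flat model. Edges near $y$ have length $o(L)$ with probability $1-o(1)$. So Lemma~\ref{lem:shape} shows that, for each $\delta>0$ and with probability $1-o(1)$ under $\P^y$,
\begin{equation}\label{eq:U}
\eta\cap B(y,(1-\delta)L)\subset U(y)\subset B(y,(1+\delta)L).
\end{equation}

We next show that the distance from a remote point is nearly affine on most small balls. Averaging increments along rays is an idea from Hoffman's work on Busemann functions \cite{Hof}. Put
\[
\Omega_D(a,x)=\sup_{|z|\le D}\big|T(a,x+z)-T(a,x)-\langle\nabla\rho_a(x),z\rangle\big| ,
\]
where $\rho_a(x)=|x-a|$ in the flat model.

\begin{lemma}\label{lem:linear}
For every $a\in M$,
\[
\int_M\E\,\Omega_{2L}(a,x)\,\mu(\dd x)=o(L).
\]
In the flat model,
\[
\lim_{D\to\infty}\limsup_{L\to\infty}\frac1{DL^m}\int_{B(0,2L)}\E\,\Omega_D(0,x)\,\dd x=0 .
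\]
\end{lemma}
\begin{proof}
Let $e=\nabla\rho_a(x)$ and $s\ge D$, and define
\[
\delta^+(x)=s-T(a,x+se)+T(a,x),\qquad \delta^-(x)=s-T(a,x)+T(a,x-se).
\]
Both are at least $-\Xi_s(x)$. For $|z|\le D$, the triangle inequality gives
\[
T(a,x+se)-|z-se|-\Xi_s(x)\le T(a,x+z)\le T(a,x-se)+|z+se|+\Xi_s(x).
\]
Since $|z\pm se|\le s\pm\langle e,z\rangle+|z|^2/(2s)$, we obtain
\begin{equation}\label{eq:Omega}
\Omega_D(a,x)\le\frac{D^2}{2s}+\delta^+(x)+\delta^-(x)+2\,\Xi_s(x).
\end{equation}

On $M$ take $D=2L$ and $s=D/\delta$ with $\delta\in(0,1)$ fixed. Let $x_t$ be a geodesic from $a$ with unit speed for $g$. By Lemma~\ref{lem:shape}(c) and \eqref{eq:chain}, the function $t\mapsto\e\,\E T(a,x_t)$ converges locally uniformly to $\rho(a,x_t)$, which equals $t$ up to the cut point. Its forward and backward difference quotients with step $\e s\to0$ are bounded. They therefore converge weakly to $1$ before the cut point. These quotients are $1-\E\delta^\pm(x_t)/s$. Integration in polar coordinates gives $\int\E\delta^\pm\,\dd\mu=o(s)$. By Lemma~\ref{lem:shape}(b), the mean of \eqref{eq:Omega} is at most $\delta L+o(L)$. Let $\delta\to0$.

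In the flat model keep $D$ and $s=D/\delta$ fixed. The same argument shows that the average of $\E\delta^\pm$ over $B(0,2L)$ tends to zero as $L\to\infty$. Now use \eqref{eq:Omega} and Lemma~\ref{lem:shape}(a), let $D\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{Estimation of the cubic form}\label{sec:est}

We first define a weight which reads the shape and orientation of a tuple from graph distances. For a unit vector $e$ let
\[
Z_e(z)=\langle e,z\rangle^3-\tfrac3{m+2}|z|^2\langle e,z\rangle .
\]
Up to a factor, this is the only harmonic cubic invariant under the orthogonal maps fixing $e$. The cubics $Z_e$ span all harmonic cubics.

Choose a continuous function $\chi\ge0$ on $(\R^m)^q$ which is invariant under isometries and, modulo translations, has compact support in the non-degenerate tuples. By Proposition~\ref{pro:identity} we can arrange that
\begin{equation}\label{eq:positive}
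\int_{y_1=0}\chi(Y)F_{Z_e}(Y)^2\,\dd Y>0 .
\end{equation}
This integral does not depend on $e$. The numbers $|y_i-y_j|$ and $\langle e,y_i-y_1\rangle$ determine $(Y,e)$ up to isometry. By Tietze's theorem there is a continuous, compactly supported function $w$ with
\[
w\big((|y_i-y_j|)_{i,j},\,(\langle e,y_i-y_1\rangle)_i\big)=\chi(Y)F_{Z_e}(Y)
\]
for all $Y$ and all unit vectors $e$. For $D\ge1$ and points of the process, in either model, put
\[
W(Y,u)=w\bigg(\Big(\frac{T(y_i,y_j)}D\Big)_{i,j},\ \Big(\frac{T(u,y_1)-T(u,y_i)}D\Big)_i\bigg).
\]

Write $\av$ for the arithmetic mean and put $\psi(t)=\max(-1,\min(1,t^3))$. In the flat model with the origin added, define
\begin{equation}\label{eq:Gamma}
\Gamma(A,e)=\sum_{Y\in\cY(0)}F_A(Y)\av_{u\in U(0)}W(Y,u)\,\psi\big(\langle e,u\rangle/L\big).
\end{equation}
By the Mecke formula and \eqref{eq:flatint}, $|\Gamma(A,e)|$ is bounded by an integrable variable which does not depend on $L$, uniformly for bounded $A$. Its expectation is linear in $A$ and invariant under applying an orthogonal map to both $A$ and $e$. Hence
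\begin{equation}\label{eq:cL}
\E^0\Gamma(A,e)=c_LA(e),
\end{equation}
where $c_L$ depends only on $L$, $D$, $k_0$ and $d$.

\begin{lemma}\label{lem:calib}
There are $D$ and $k_0$, depending only on $d$, such that $\liminf_{L\to\infty}c_L>0$.
\end{lemma}
\begin{proof}
Let $v_*$ be twice the maximum of the $v_\sigma$ on the support of $\chi$, and put $k_0=\lceil v_*D^m\rceil+q$. By the Mecke formula and homogeneity,
\begin{equation}\label{eq:scaled}
D^{-m(q-1)-m\ell-1}\,c_LZ_e(e)=\int_{y_1=0}F_{Z_e}(Y)\,G_{D,L}(Y)\,\dd Y,
\end{equation}
where
\[
G_{D,L}(Y)=\E\Big[\mathbf 1\{DY\in\cY(0)\}\av_{u\in U(0)}W(DY,u)\,\psi\big(\langle e,u\rangle/L\big)\Big]
\]
is computed in $\eta_0\cup DY$. The number of points of $\eta_0$ in the ball of $\sigma$ is Poisson with mean $D^mv_\sigma$. So the indicator has mean at most $C\exp(-\frac12\max_\sigma v_\sigma)$, uniformly in $D\ge1$. On the support of $\chi$ its mean tends to one as $D\to\infty$. In particular, \eqref{eq:flatint} provides an integrable majorant in \eqref{eq:scaled}.

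Fix a non-degenerate $Y$, and let first $L\to\infty$ and then $D\to\infty$. By Lemma~\ref{lem:shape}(a) and Remark~\ref{rem:insert}, $T(Dy_i,Dy_j)/D\to|y_i-y_j|$ in probability. Next apply the Mecke formula to the point $u$, translate $u$ to the origin, and use Lemma~\ref{lem:linear} and Remark~\ref{rem:insert}. For each $\delta>0$, the expected number of points $u\in\eta_0\cap B(0,2L)$ with
\[
\max_i\bigg|\frac{T(u,0)-T(u,Dy_i)}D-\Big\langle\frac u{|u|},y_i\Big\rangle\bigg|>\delta
\]
is then a vanishing multiple of $L^m$. By \eqref{eq:U}, the empirical distribution of $U(0)/L$ tends to the uniform distribution on the unit ball. With $x$ uniform in this ball, we conclude that in the iterated limit
\[
G_{D,L}(Y)\to\chi(Y)F_{\bar Z}(Y),\qquad \bar Z=\E\big[\langle e,x\rangle^3Z_{x/|x|}\big].
\]

By symmetry, $\bar Z$ is a multiple of $Z_e$. We have $Z_\theta(e)=Z_e(\theta)$ for unit vectors $\theta$, and $Z_e$ is orthogonal to linear functions on the sphere. Hence
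\[
\bar Z(e)=\E\big[|x|^3Z_e(x/|x|)^2\big]>0 .
\]
As $Z_e(e)>0$, the multiple is positive. By dominated convergence, \eqref{eq:scaled} tends in the iterated limit to a positive multiple of \eqref{eq:positive}. So any sufficiently large $D$ will do.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:main}]
Fix $D$ and $k_0$ as in Lemma~\ref{lem:calib}, and put
\[
k=k_0+4\ell,\qquad \lambda'=n^{1-1/(4\ell)},\qquad \lambda=n-2\lambda',\qquad \theta=\lambda'/\lambda .
\]

\emph{Step 1: the observable quantities.} Let $N$ and $N'$ be independent Poisson variables with means $\lambda$ and $\lambda'$. Colour the first $N$ sample points red and the next $N'$ blue. With probability $1-o(1)$ we have $N\ge n-3\lambda'$ and $N+N'\le n-2$. Up to an event of vanishing probability, the red and blue points are therefore Poisson processes $\eta$ and $\eta'$ with intensity measures $\lambda\mu$ and $\lambda'\mu$, independent of each other and of $a=X_{n-1}$ and $b=X_n$. The notation of the previous sections refers to $\eta$.

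The probability that some $4\ell+1$ of the last $3\lambda'$ sample points have diameter less than $L$ is at most
\[
C\lambda'(\theta L^m)^{4\ell}\le Cn^{-1/(4\ell)}L^{4m\ell}\to0 .
\]
So, with probability $1-o(1)$, the cap of every shallow red set contains at most $k$ sample points. On this event the $k$-type reveals all shallow red sets and the sample points in their caps. In particular it reveals the red graph, and hence $T$, $\cY(y)$, $U(y)$ and $W$ on red points.

Let $\hat a$ be the vertex of least index among the red facets whose empty cap contains $a$, and define $\hat b$ likewise. These vertices are also revealed. As $\hat a$ is a neighbour of $a$ in the hull of $\eta\cup\{a\}$, \eqref{eq:tail} and \eqref{eq:count} show that $T(a,\hat a)$ is bounded in probability, and so is $T(b,\hat b)$. By Lemma~\ref{lem:shape}(c), the estimator $\hat\rho=\e T(\hat a,\hat b)$ has the required property.

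For $Y\in\cY(y)$ define
\[
H(Y)=\big(r-\e T(\hat b,y)\big)_+\av_{u\in U(y)}W(Y,u)\Big(\frac{T(\hat a,u)-T(\hat a,y)}L\Big)^3 .
\]
This weight is bounded by a constant and does not depend on the blue points. Let $\tilde f$ be the symmetric $\ell$-linear form of $f$. For $x\in M$, let $\mathbf 1_Y(x)\in\{0,1\}^{\cS}$ indicate which caps of $Y$ contain $x$. Put
\[
\hat f(Y)=\theta^{-\ell}\sum_{x_1,\dots,x_\ell\in\eta'\ \text{distinct}}\tilde f\big(\mathbf 1_Y(x_1),\dots,\mathbf 1_Y(x_\ell)\big),
\qquad
\hat S=\frac1{\lambda\e}\sum_{y\in\eta}\sum_{Y\in\cY(y)}H(Y)\hat f(Y).
\]
Our estimator is $\hat\Theta_r=\hat S/c_L$, for $n$ so large that $c_L>0$. On the event above it is a function of the $k$-type, $N$ and $N'$. By Lemma~\ref{lem:calib} it suffices to show, for fixed $a$ and $b$, that $\hat S-c_L\Theta_r(a,b)\to0$ in probability.

\emph{Step 2: averaging over the blue points.} By the Mecke formula, $\E[\hat f(Y)\mid\eta]=f(V(Y))$ exactly. Thus
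\[
S:=\E[\hat S\mid\eta]=\frac1\lambda\sum_{y\in\eta}\phi(y),\qquad
\phi(y)=\frac1\e\sum_{Y\in\cY(y)}H(Y)f(V(Y)).
\]
On $\cE$, the number of blue points in the caps of $Y$ is Poisson with mean at most $C\theta L^m\le1$. Hence $\E[\hat f(Y)^2\mid\eta]\le\theta^{-\ell}L^C$. Given $\eta$, the variables $\hat f(Y)$ and $\hat f(Y')$ are independent if $|y_1-y_1'|>4L$. There are at most $\lambda L^C$ tuples, and each is dependent on at most $L^C$ others. So on $\cE$,
\[
\operatorname{Var}(\hat S\mid\eta)\le\frac{\lambda\,\theta^{-\ell}L^C}{(\lambda\e)^2}\le L^C\,n^{\frac2m-1+\frac14}\to0,
\]
because $m\ge3$. Therefore $\hat S-S\to0$ in probability.

\emph{Step 3: averaging over the red points.} Choose $y$ according to $\mu$ and add it to $\eta$. By Lemma~\ref{lem:shape}(c), $\e T(\hat b,y)\to\rho(b,y)$ in probability. By Lemma~\ref{lem:linear}, Remark~\ref{rem:insert} and \eqref{eq:U},
\[
\max_{y+z\in U(y)}\bigg|\Big(\frac{T(\hat a,y+z)-T(\hat a,y)}L\Big)^3-\psi\Big(\frac{\langle\nabla\rho_a(y),z\rangle}L\Big)\bigg|\to0
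\]
in probability. Couple $\eta$ near $y$ with $\eta_0$ as in Lemma~\ref{lem:couple}. As in the proof of Lemma~\ref{lem:shape}(b), $\cY(y)$, $U(y)$ and the weights $W$ then agree with their flat counterparts with probability $1-o(1)$. In the flat model, $\cY(0)$ is almost surely a finite set of non-degenerate tuples, so \eqref{eq:defect} applies to them. Hence
\[
\phi(y)-\big(r-\rho(b,y)\big)_+\,\Gamma\big(A_y,\nabla\rho_a(y)\big)\to0\qquad\text{in probability.}
\]

We finish with a truncation argument as in \cite{PY}. Let $\phi^*(y)$ be the second term above, with \eqref{eq:Gamma} evaluated on the coordinates of $\eta\cap B(y,L^2)$, using only simplices whose balls lie in $B(0,L^2)$. Set it to zero if it is undefined. It agrees with that term with probability $1-o(1)$. Let $\phi^*_t$ be $\phi^*$ truncated at $\pm t$. Since $|\phi|\le C\zeta$, Lemma~\ref{lem:ui} and the Mecke formula give
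\[
\limsup_{n\to\infty}\E\Big|S-\frac1\lambda\sum_{y\in\eta}\phi_t^*(y)\Big|\le Ct^{-1/8}.
\]
The terms $\phi_t^*(y)$ are bounded by $t$ and depend only on $\eta\cap B(y,L^2)$. So their normalized sum has variance at most $Ct^2L^{2m}/\lambda\to0$. By \eqref{eq:cL} and the integrable bound on $\Gamma$, its mean differs from
\[
\int_M\big(r-\rho(b,y)\big)_+\,c_L\,A_y\big(\nabla\rho_a(y)\big)\,\mu(\dd y)=c_L\Theta_r(a,b)
\]
by a quantity which vanishes as $n\to\infty$ and then $t\to\infty$. Thus $S-c_L\Theta_r(a,b)\to0$ in probability. This proves Proposition~\ref{pro:main}.
\end{proof}

\end{document}
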